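\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{con}{Condition}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Pn}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}

\title{Efficient estimation and critical dimension\\ in censored transformation models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study right-censored transformation models in which the dimension $d$ of the
regression parameter grows with the sample size $n$. The coefficients need not be
sparse, and the covariate and censoring distributions are unknown. For scale models
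with an analytic core hazard, the information bound can be attained for every $d=o(n)$
if and only if the hazard is a quotient of entire functions of growth
$\exp O(\log^2|x|)$. Otherwise even $\sqrt n$-consistent estimation of one coefficient
fails for some $d=o(n)$. The critical dimension is $n$ for the generalized odds ratio
and linear hazard cores, $n(\log\log n)^2/\log n$ for the half-normal and
half-logistic cores, and $n/\log n$ for the inverse Gaussian and half-$t$ cores.
\end{abstract}

\section{Introduction}

In a transformation model, the cumulative hazard of a failure time $T$ given a
covariate $Z$ has the form
\begin{equation}\label{model}
\Lambda(\Gamma(t),Z\theta),\qquad \Lambda(x,u)=\int_0^x\alpha(y,u)\,dy .
\end{equation}
The core hazard $\alpha$ is known, while $\theta\in\R^d$ and the increasing function
$\Gamma$ are not. The main examples are the scale cores
\begin{equation}\label{scale}
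\alpha(x,u)=e^u\alpha_0(xe^u).
\end{equation}
The choice $\alpha_0=1$ gives proportional hazards, and $\alpha_0=(1+x)^{-1}$ gives
proportional odds.

Dabrowska \cite{D} found the information bound for $\theta$ under right censoring and
an integrability condition. She proved that $Z$-estimators and one-step estimators
attain it if $d$ is fixed and follow-up ends at an atom of the censoring distribution.
Likelihood methods in the same setting are treated in \cite{MRV,KLF,ZL}. For growing
$d$, attention has centered on proportional hazards. The results of \cite{FNL,YBS} need
sparsity, those of \cite{XNL} need $d=o(\sqrt n)$, and \cite{YZZ} describes the partial
likelihood estimator for Gaussian covariates with $d$ proportional to $n$. For smooth
parametric estimating equations, the jackknife reaches $d$ of order about $n^{2/3}$
\cite{LSMDW}.

In this paper we determine how large $d$ can be in Dabrowska's efficiency theorem. The
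covariates are sub-Gaussian, and the censoring distribution may depend on them in an
arbitrary way. Neither the atom nor the integrability condition is assumed. The answer
is governed by the behavior of $\alpha_0$ in the complex plane. We give a necessary and
sufficient condition on an analytic core for the whole range $d=o(n)$ to be available.
We also find the critical dimension $d_n^*$ for the scale form of every core listed in
\cite[Section 3]{D}:
\begin{center}
\begin{tabular}{ll}
core & $d_n^*$\\ \hline
generalized odds ratio, linear hazard & $n$\\
half-normal, half-logistic & $n(\log\log n)^2/\log n$\\
inverse Gaussian, half-$t$ & $n/\log n$
\end{tabular}
\end{center}
Efficient estimators exist if $d=o(d_n^*)$. In the first row they exist only then. In
the other rows, no estimator of a single coefficient is uniformly
$\sqrt n$-consistent once $d/d_n^*\to\infty$.

The estimator replaces the one-step correction by an unbiased estimate of a Taylor
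polynomial of high degree. This idea is taken from \cite{RLTV,ZLZ,KL}, and degrees of
order $\log n$ are used in \cite{CK}. We bound the variance by a comparison with
complex Gaussian variables, which loses no logarithmic factor. For the lower bounds, we
show that a large nuisance coefficient acts as Gaussian measurement error in the index
$Z\theta$. The link between measurement error and entire functions goes back to
Stefanski \cite{St}. We hide the index in a random direction, as in \cite{DKS}, and use
a subsampling argument related to the stability of bagging \cite{SBW}.

Section 2 gives the information bound, with approximations that are uniform in $d$ and
in the censoring distribution. Section 3 classifies the examples, and Section 4 states
the main results. Sections 5 and 6 contain their proofs.

\section{Information bound}

\subsection{Assumptions and notation}

We observe $n$ independent copies of $(X,\delta,Z)$, where $X=T\wedge T'$ and
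$\delta=1(T\le T')$. The censoring time $T'\in[0,\infty]$ is conditionally independent
of $T$ given $Z$. The covariate $Z$ is a $q\times d$ matrix, with $q$ fixed and
$d=d_n$, and $U=Z\theta$. In \eqref{model}, $\Gamma$ is a continuous increasing
bijection of an interval $[0,\tau_F)$ onto $[0,\infty)$. Our constructions use the
observed times only through their order, so we take $\Gamma(t)=t$ in the proofs.

We write $|\cdot|$ for the Euclidean norm and $\Pn_k$ for an average over $k$
observations. Positive constants $c,C$ may change from line to line, and do not depend
on $n$ or on the distribution of the data. Symmetric matrices are compared as quadratic
forms. Let $\ell=\log\alpha$, $\dot\ell=\partial\ell/\partial u$ and
$\ell'=\partial\ell/\partial x$.

\begin{con}\label{core}
(i) The function $\alpha$ is positive and $C^2$ on $[0,\infty)\times\R^q$. For $x$ in
any bounded set, $\alpha$, $1/\alpha$ and the first and second derivatives of $\alpha$
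are bounded by $Ce^{C|u|}$.

(ii) For all $x,u$, we have $|\dot\ell|+|x\ell'|\le C$ and
$x\alpha\ge c\min(1,\Lambda)$.
\end{con}

Put $N(x)=\delta1(X\le x)$, $Y(x)=1(X\ge x)$ and $M(dx)=N(dx)-Y(x)\alpha(x,U)dx$. For
a function $k(x,Z)$, let
\[
s[k](x)=EY(x)\alpha(x,U)k(x,Z),\qquad
\|k\|_\tau^2=\int_0^\tau s[k^2]\,dx=E\Big(\int_0^\tau k\,dM\Big)^2 .
\]
The corresponding inner product is $(\cdot,\cdot)_\tau$. For $v=(b,g)$, with $b\in\R^d$
and $g$ bounded, set $\phi(x)=\int_0^xg$ and
\[
S_v(x,Z)=\dot\ell(x,U)^TZb+\ell'(x,U)\phi(x)+g(x).
\]
The path $(\theta+tb,\Gamma+t\phi(\Gamma))$ has score $\int S_v\,dM$. Scores for the
censoring and covariate distributions are orthogonal to all integrals with respect to
$M$ \cite[Section 2]{D}. Thus the efficient information on $[0,\tau]$ is given by
\[
b^TI_\tau b=\inf_g\|S_{b,g}\|_\tau^2 .
\]
The efficient score $\ell^*_\tau$ is the residual of the corresponding projection. We
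omit the subscript when $\tau=\infty$. The results are uniform over classes $\cP_n$ of
the following kind.

\begin{con}\label{class}
(i) There is a constant $K$ such that, throughout $\cP_n$, $|\theta|\le K$ and
$E\exp(|Zb|^2/K^2)\le2$ for all unit vectors $b$.

(ii) $I\ge c$ throughout $\cP_n$.

(iii) If $d/n_1\to0$, there is an estimator $\tilde\theta$ based on $n_1$ observations
such that $|\tilde\theta-\theta|\to0$ in probability, uniformly over $\cP_n$.
\end{con}

For scale cores, parts (ii) and (iii) will be derived from a simple condition on the
design.

\subsection{Information bound}

In this subsection we assume Conditions \ref{core} and \ref{class}(i), and
$\tau<\infty$.

\begin{lem}\label{hardy}
$\|\phi/x\|_\tau+\|g\|_\tau\le C\|S_{0,g}\|_\tau$, with $C$ independent of $\tau$.
\end{lem}

\begin{proof}
Condition on $(Z,T')$ and substitute $y=\Lambda(x,U)$. The squared norm of $k$ becomes
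$\int_0^{y_1}k^2e^{-y}dy$, where $y_1=\Lambda(\tau\wedge T',U)$. The function
$w=\alpha\phi$ satisfies $w(0)=0$ and $dw/dy=S_{0,g}$. Hardy's inequalities give
\[
\int_0^{1\wedge y_1}\frac{w^2}{y^2}\le4\int_0^{1\wedge y_1}w'^2,\qquad
\int_0^{y_1}w^2e^{-y}\le4\int_0^{y_1}w'^2e^{-y}.
\]
It remains to note that $|\phi/x|\le C|w|/\min(1,y)$ and
$|g|\le|S_{0,g}|+C|\phi/x|$.
\end{proof}

\begin{lem}\label{info}
(i) If $P(X>\tau)\le\eps<1/4$, then $0\le I-I_\tau\le C/\log(1/\eps)$.

(ii) Suppose that $P(X\ge\tau)\ge\eps/8$ and $I_\tau\ge c$. With constants depending on
$\eps$, we have $\tau\le C$, $s[1]\asymp1$ on $[0,\tau]$, and
$\|S_v\|_\tau^2\asymp|b|^2+\int_0^\tau g^2$. The infimum defining $b^TI_\tau b$ is
attained at a function $g_b$ whose supremum and total variation are at most $C|b|$.

(iii) Under the assumptions of (ii), censoring at time $0$ outside an event
$\Omega\in\sigma(Z)$ decreases $I_\tau$ by at most $CP(\Omega^c)^{1/2}$.
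\end{lem}

\begin{proof}
(i) Let $|b|=1$ and $\bar Q(t)=P(X>t,\delta=1)$. If $\bar Q(0)<\sqrt\eps$, the choice
$g=0$ gives $b^TIb\le C\eps^{1/4}$. Otherwise take any bounded $g$ with
$\|S_{b,g}\|_\tau\le\|S_{b,0}\|_\tau\le C$. By Lemma \ref{hardy},
$\int_0^\tau(\phi/x)^2|d\bar Q|\le C$. The integral of $|d\bar Q|/\bar Q$ over
$\{x\le\tau:\eps\le\bar Q\le\sqrt\eps\}$ equals $\frac12\log(1/\eps)$. Hence some
$t>0$ in this set satisfies $(\phi(t)/t)^2\bar Q(t)\le C/\log(1/\eps)$. Redefine $g$
on $(t,\infty)$ as the constant $\phi(t)/t$. There
$|S_{b,g}|\le C(|Zb|+|\phi(t)|/t)$, so this interval contributes at most
$C\eps^{1/4}+C/\log(1/\eps)$ to the squared norm.

(ii) Condition \ref{core} implies that $\Lambda(x,u)\to\infty$ as $x\to\infty$,
uniformly for bounded $u$. Thus $\tau\le C$, and
$C\ge s[1]\ge(EY)^2/E\alpha^{-1}\ge c$. The upper bound for $\|S_v\|_\tau$ is
immediate. Conversely, $I_\tau\ge c$ gives $|b|\le C\|S_v\|_\tau$. Then
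$\|S_{0,g}\|_\tau\le C\|S_v\|_\tau$, and Lemma \ref{hardy} bounds $g$. The minimizer
therefore exists in $L_2[0,\tau]$ and has norm at most $C|b|$. Its normal equation is
\[
s[1](x)g(x)=-s[\dot\ell^TZb](x)-s[\ell'](x)\phi(x)-\int_x^\tau s[\ell'S_v]\,dy .
\]
Since $Y$ is monotone, Condition \ref{core}(i) bounds the variation of $s[1]$,
$s[\ell']$ and $s[\dot\ell^TZb]$. The claim follows.

(iii) By (ii) and the Cauchy--Schwarz inequality,
$\|1_{\Omega^c}S_v\|^2_\tau\le CP(\Omega^c)^{1/2}\|S_v\|_\tau^2$.
\end{proof}

Let $\ell^*_\circ$ and $I_\circ$ refer to the data stopped at $\tau$ and censored
outside $\Omega$. The score $\ell_\circ^*$ is orthogonal to all nuisance scores of the
original model. Hence $E\ell^*_\circ\ell^{*T}=I_\circ$, and
\begin{equation}\label{pyth}
E(I_\circ^{-1}\ell^*_\circ-I^{-1}\ell^*)^{\otimes2}=I_\circ^{-1}-I^{-1}.
\end{equation}

\section{Examples}

A scale core has $q=1$. It satisfies Condition \ref{core} if $\alpha_0$ is positive and
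$C^2$ on $[0,\infty)$, $x\alpha_0'/\alpha_0$ is bounded, $\alpha_0''$ grows at most
polynomially, and $\liminf_{x\to\infty}x\alpha_0(x)>0$. All examples below have these
properties. They are also \emph{analytic}, by which we mean that $\alpha_0$ is analytic
at each point of $[0,\infty)$.

\begin{ex}
We call $\alpha_0$ of \emph{type I} if $\alpha_0=A_0/B_0$, where $A_0,B_0$ are entire
and real on $\R$, $B_0>0$ on $[0,\infty)$, and
\[
\log(|A_0(x)|+|B_0(x)|)\le C\log^2(2+|x|),\qquad x\in\C .
\]
Rational hazards are of type I. They include the generalized odds ratio core
$(1+\eta x)^{-1}$ and the linear hazard core $1+\eta x$, for $\eta\ge0$.
\end{ex}

\begin{ex}
We call $\alpha_0$ of \emph{type II} if $B_0=1/\alpha_0$ is entire and, for some
$\nu>0$, the following hold: $\log|B_0(x)|\le C(1+|x|^\nu)$ in $\C$, $B_0$ is bounded
in some open sector with vertex $0$, and $\log|B_0(x)|\ge c|x|^\nu-C$ in another. The
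half-logistic core has $B_0=1+e^{-x}$ and $\nu=1$. The half-normal core has
$B_0(x)=\int_0^\infty e^{-xt-t^2/2}dt$ and $\nu=2$. Indeed, this function is bounded for
$\operatorname{Re}x\ge0$, and $B_0(x)+B_0(-x)=\sqrt{2\pi}e^{x^2/2}$.
\end{ex}

\begin{ex}
We call $\alpha_0$ of \emph{type III} if analytic continuation along some closed path
in $\C\setminus\{0\}$, with winding number zero about $0$, leads to a different branch.
An example is the inverse Gaussian frailty core $(1+2\eta x)^{-1/2}$, $\eta>0$. For the
half-$t$ core with $\nu>0$ degrees of freedom,
\[
1/\alpha_0(x)=(\nu+x^2)^{(\nu+1)/2}\int_x^\infty(\nu+t^2)^{-(\nu+1)/2}dt .
\]
This function has at most power growth at $\pm i\sqrt\nu$ and at infinity. If it were
unchanged by loops around $\pm i\sqrt\nu$, it would be rational. That is impossible,
because it is of order $x$ at $+\infty$ and of order $|x|^{\nu+1}$ at $-\infty$. So
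this core is also of type III.
\end{ex}

For a scale core, let $\cP_d(K)$ consist of all distributions in the model that satisfy
Condition \ref{class}(i) and
\begin{equation}\label{design}
E\big[(Zb+b_0)^2\,1\{\Gamma(X)\ge1/K\}\big]\ge(|b|^2+b_0^2)/K,
\qquad b\in\R^d,\ b_0\in\R .
\end{equation}
This says that the design is nondegenerate among the subjects who remain at risk for a
short time. There is no other restriction on censoring.

\section{Estimation}

We call $\hat\theta$ \emph{efficient} on $\cP_n$ if
\begin{equation}\label{eff}
\sqrt n\,a^T(\hat\theta-\theta)=\frac1{\sqrt n}\sum_{i=1}^n
a^TI^{-1}\ell^*(X_i,\delta_i,Z_i)+o_P(1)
\end{equation}
uniformly over $P\in\cP_n$ and nonrandom unit vectors $a$. We say that
\emph{$\sqrt n$-estimation fails} if, for every $t>0$,
\[
\liminf_n\ \inf_{\hat\theta_1}\ \sup_{P\in\cP_n}
P(\sqrt n|\hat\theta_1-\theta_1|\ge t)\ge1/2 .
\]
The next condition measures how well the core can be approximated by quotients of
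entire functions.

\begin{con}\label{approx}
Let $0<r_n\le1$. For every box $\cK=[0,\bar x]\times[-\bar x,\bar x]^q$ there are a
constant $C$, a sequence $\delta_n=o(n^{-1/2})$ and entire functions $A=A_n$, $B=B_n$
on $\C^{1+q}$, real on $\R^{1+q}$, such that for large $n$ and all $y\in\cK$:

(i) $B(y)\ge1/C$;

(ii) for $w\in\C^{1+q}$, the functions $A,B$ and their first two derivatives at $y+w$
are bounded by $C\exp(C|w|^2/r_n^2)$;

(iii) for $u\in\R^q$, $|A-B\alpha|(y+(0,u))\le\delta_n\exp(C|u|^2/r_n^2)$.
\end{con}

\begin{prop}\label{upper}
Suppose that Conditions \ref{core}, \ref{class} and \ref{approx} hold, and that
$d+\sqrt n=o(nr_n^2)$. Then there is an efficient estimator $\hat\theta$. There is also
an estimator $\hat\Sigma$ of $I^{-1}$ such that
$\sqrt n\,a^T(\hat\theta-\theta)/(a^T\hat\Sigma a)^{1/2}\Rightarrow\mathcal N(0,1)$,
uniformly in $P$ and $a$.
\end{prop}

\begin{lem}\label{verify}
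Assume Condition \ref{core}. For a scale core, the classes $\cP_d(K)$ satisfy Condition
\ref{class}. Condition \ref{approx} holds with $d+\sqrt n=o(nr_n^2)$ in each of the
following cases.

(a) The core is $C^s$, $s\ge3$, the bounds in Condition \ref{core}(i) extend to
derivatives of order up to $s$, and $d=o(n^{1-1/s})$.

(b) The core is analytic at each point of $[0,\infty)\times\R^q$, and $d=o(n/\log n)$.

(c) $\alpha_0$ is meromorphic of finite order in $\C$, and
$d=o(n(\log\log n)^2/\log n)$.

(d) $\alpha_0$ is of type I, or $\alpha=e^{u_1}+xe^{u_2}$, and $d=o(n)$.
\end{lem}

Our main result shows that the ranges in (b), (c) and (d) are sharp.

\begin{prop}\label{main}
Let $\alpha_0$ be an analytic scale core satisfying Condition \ref{core}. Let
$\cP_n=\cP_d(K)$, where $K$ exceeds a constant depending only on $\alpha_0$.

(i) If $\alpha_0$ is of type I, an efficient estimator exists if and only if $d=o(n)$.

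(ii) If $\alpha_0$ is not of type I, $\sqrt n$-estimation fails for some sequence
$d=o(n)$.

(iii) Put $d_n^*=n(\log\log n)^2/\log n$ for type II, and $d_n^*=n/\log n$ for type III.
An efficient estimator exists if $d/d_n^*\to0$, and $\sqrt n$-estimation fails if
$d/d_n^*\to\infty$.
\end{prop}

We do not treat the boundary $d\asymp d_n^*$ in (iii), and we do not claim that the
range in Lemma \ref{verify}(a) is sharp. The lower bounds in (ii) and (iii) use
censoring that depends on the covariates. The estimator involves $U$-statistics of
order $\log n$, and we make no claim about its computational cost.

\section{Proof of Proposition \ref{upper}}

\subsection{An auxiliary lemma}

The standard inequalities of Bernstein and Dudley, Gaussian concentration and the
contraction principle can be found in \cite{V}.

\begin{lem}\label{aux}
Let $\psi,\psi_1,\dots,\psi_n$ be i.i.d.\ random entire maps $\C^p\to\C^p$, real on
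$\R^p$. Let $F=E\psi$ and $0<r\le1$. Suppose that, for $|\zeta|\le4r$ and unit vectors
$v\in\C^p$,
\[
E|v^T\psi(\zeta)|^2\le C,\qquad|F(\zeta)-\zeta|\le r/16 .
\]
Then $F$ has a unique zero $\zeta_*$ in the ball $|\zeta|\le r$, and
$|\zeta-\zeta_*|\le2|F(\zeta)|$ in this ball. If $\eta=(p+\log n)/(nr^2)$ is small
enough, there is a function $\hat\zeta$ of $\psi_1,\dots,\psi_n$ alone such that, for
all unit vectors $a$,
\[
nE\big|a^T\{\hat\zeta-\zeta_*+F'(\zeta_*)^{-1}\Pn_n\psi(\zeta_*)\}\big|^2\le C\eta .
\]
\end{lem}

\begin{proof}
Consider the bounded holomorphic maps $H$ from $\{|\zeta|<2r\}$ to $\C^p$, with the
supremum norm. If $\|H\|<r/2$, Cauchy's estimate shows that $H$ is a
$\frac12$-contraction of $\{|\zeta|\le r\}$. Its fixed point $\Phi(H)$ is a uniform
limit of iterates, and so is holomorphic in $H$. We have $|\Phi|\le r/2$ and
\[
D\Phi(H)[\xi]=\{1-H'(\Phi(H))\}^{-1}\xi(\Phi(H)).
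\]
Put $H_0=\mathrm{id}-F$, $H_i=\mathrm{id}-\psi_i$ and $\xi_i=H_i-H_0$. Then
$\zeta_*=\Phi(H_0)$ has the stated properties.

Let $L=\lceil\log_2n\rceil$, and let $\Phi_L$ be the Taylor polynomial of $\Phi$ at $0$
of degree $L$. Cauchy's estimate gives $|\Phi_L(H_0)-\zeta_*|\le8^{-L}\le n^{-3}$.
Comparing powers of $t$ in $\Phi(tH)=tH(\Phi(tH))$ shows that $\Phi_L(H)$ is a
universal real polynomial in the Taylor coefficients of $H$ of degree less than $L$.
Write each homogeneous part of $\Phi_L$ as a symmetric multilinear form, and average it
over tuples of $H_1,\dots,H_n$ with distinct indices. Let $\hat\zeta$ be the sum of
these averages. Substituting $H_i=H_0+\xi_i$ gives the orthogonal decomposition
\begin{equation}\label{hoeff}
\hat\zeta=\Phi_L(H_0)+\sum_{k=1}^L\frac1{k!}\binom nk^{-1}
\sum_{i_1<\dots<i_k}D^k\Phi_L(H_0)[\xi_{i_1},\dots,\xi_{i_k}].
\end{equation}

The map $\Psi(H)=a^TD\Phi(H)[\xi_1]$ is holomorphic with values in $L_2(P)$, and its
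norm is at most $C$ for $\|H\|<r/2$. Its Taylor polynomial of degree $L-1$ is
$\Psi_L(H)=a^TD\Phi_L(H)[\xi_1]$. Hence $\|\Psi_L(H)\|_2\le C$ for $\|H\|\le r/4$, and
$\|\Psi_L(H_0)-\Psi(H_0)\|_2\le Cn^{-3}$. Since
$\Psi(H_0)=-a^TF'(\zeta_*)^{-1}\psi_1(\zeta_*)$, this identifies the term $k=1$.

For the other terms we may replace each $\xi_i$ by its Taylor polynomial of degree
$L-1$. By Cauchy's estimate in $L_2$, the second moment bound remains valid for
$|\zeta|\le3r$. Let $G_1,G_2$ be independent centered Gaussian polynomials whose
coefficients have the same covariance as those of $\xi_1$, and put
$G=(G_1+iG_2)/\sqrt2$. For $|v|\le1$ and $|\zeta|\le2r$, the process $v^TG(\zeta)$ is
bounded and Lipschitz in $(v,\zeta/r)$ as an element of $L_2$. Dudley's inequality and
Gaussian concentration give
\[
E\|G\|^{2j}\le\{C(p+j)\}^j .
\]
Every symmetric $j$-linear form $\mathcal M$ satisfies
\[
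E|\mathcal M(G,\dots,G)|^2=j!\,E|\mathcal M(\xi_2,\dots,\xi_{j+1})|^2 ,
\]
because in Wick's formula only the $j!$ pairings of $G$ with $\bar G$ contribute. Also,
Cauchy's estimate gives $\|D^j\Psi_L(H_0)[G,\dots,G]\|_2\le Cj!(8\|G\|/r)^j$ for fixed
$G$. Taking $j=k-1$, we obtain
\[
E|a^TD^k\Phi_L(H_0)[\xi_1,\dots,\xi_k]|^2\le C(k-1)!\,\{C(p+L)/r^2\}^{k-1}.
\]
The $k$th term of \eqref{hoeff} therefore has second moment at most
$Cn^{-1}(C\eta)^{k-1}$ in the direction $a$. Sum over $k\ge2$.
\end{proof}

\subsection{Proof of Proposition \ref{upper}}

Choose integers $m$ and $n_1$ with
\[
\sqrt n=o(m),\quad m\le n^{2/3},\quad n^{3/4}\le n_1=o(n),\quad d+m=o(n_1r_n^2).
\]
Then $m^{-1/2}=o(r_n)$, and we may assume $\delta_n\ge1/m$. Each preliminary quantity is
computed from a fresh block of $n_1$ observations, and a bounded number of blocks is
used. We condition on the earlier blocks and discard events of vanishing probability.
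Fix a small $\eps>0$. Until the last paragraph of the proof, constants may depend on it.

\medskip\noindent\emph{Step 1. Reduction of the data.}
Take $\tilde\theta$ from Condition \ref{class}(iii), and let $\tau$ be an empirical
$(1-\eps/2)$-quantile of $X$. Then $P(X>\tau)\le\eps$ and $P(X\ge\tau)\ge\eps/4$. Put
$\Omega=\{|Z\tilde\theta|\le\bar x\}$. Here $\bar x=\bar x(\eps)$ is so large that
$\tau+1\le\bar x$, $P(\Omega^c)\le\eps/8$, and the loss in Lemma \ref{info}(iii) is at
most $\eps$. From now on $N,Y,M$ are multiplied by $1_\Omega$. Lemma \ref{info}(ii)
applies to these reduced data.

\medskip\noindent\emph{Step 2. A grid.}
Let $\hat s(t,x)=\Pn_{n_1}Y(t)\alpha(x,Z\tilde\theta)$. The summands are bounded,
monotone in $t$ and Lipschitz in $x$. So, uniformly for $0<t\le\tau$ and $x\le\bar x$,
\[
\hat s(t,x)/s[1](t)=1+O(|x-t|)+o(1).
\]
Put $t_0=0$, and let $t_j$ be the first $t$ at which
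\[
\int_{(t_{j-1},t]}\frac{\Pn_{n_1}N(dy)}{\hat s(y,(j-1)/m)}\ge\frac1m .
\]
Keep the points $t_1,\dots,t_k$ that do not exceed $\tau$, and put
$\gamma_j=t_j-t_{j-1}$. The mean of $\Pn_{n_1}N(dy)/s[1](y)$ is Lebesgue measure. Since
$m\log n=o(n_1)$, Bernstein's inequality on a fine grid shows that the two measures
differ by $o(1/m)$, uniformly over intervals of length at most $2/m$. Hence
$|m\gamma_j-1|\le o(1)+C|t_{j-1}-(j-1)/m|$, as long as the right side is small.
Induction and Gronwall's inequality give
\[
\max_j|m\gamma_j-1|=o(1),\qquad k=O(m),\qquad\tau-t_k\le2/m .
\]

\medskip\noindent\emph{Step 3. The estimating function.}
For $\zeta=(b,g_1,\dots,g_k)$ use the norm $|\zeta|^2=|b|^2+m^{-1}\sum|g_j|^2$ and the
associated bilinear form $\langle\cdot,\cdot\rangle$. After rescaling, this space is
$\C^p$ with $p=d+k$. Define
\[
\phi_j(\zeta)=m^{-1}\sum_{i<j}g_i,\qquad
y_j(\zeta)=\big((j-1)/m+\phi_j(\zeta),\ Z\tilde\theta+Zb\big).
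\]
The true value is $\zeta_0=(\theta-\tilde\theta,m\gamma_1-1,\dots,m\gamma_k-1)$. It
satisfies $|\zeta_0|=o(1)$ and $y_j(\zeta_0)=(t_{j-1},U)$. Let $N_j,M_j$ be the
increments of $N,M$ over the cell $(t_{j-1},t_j]$, and let $Y_j=Y(t_{j-1}+)$. For
$v=(b_v,g_v)$, put
\begin{align*}
\rho_j(\zeta)&=\frac{B(y_j(\zeta))N_j-A(y_j(\zeta))Y_j(1+g_j)/m}{B(y_j(0))},\\
\tilde S_{vj}&=\dot\ell(y_j(0))^TZb_v+\ell'(y_j(0))\phi_j(v)+g_{vj},
\end{align*}
with $\rho_j=0$ outside $\Omega$. Define $\psi$ by
$\langle v,\psi(\zeta)\rangle=\sum_j\tilde S_{vj}\rho_j(\zeta)$, and let $F=E\psi$. We
use two versions of $\psi$.
\begin{itemize}
\item In the \emph{real version}, $B=1$ and $A$ is a $C^2$ extension of $\alpha$ to
$x<0$ by reflection. The domain is the real unit ball.
\item In the \emph{entire version}, $A,B$ come from Condition \ref{approx}. We then
require $|\tilde\theta-\theta|=o(r_n)$. The domain is the complex ball
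$|\zeta-\zeta_0|\le cr_n$, with $c$ small.
\end{itemize}
Below, $v,w$ are unit vectors. The symbol $\Xi$ denotes a nonnegative function of $Z$
with bounded moments of a fixed large order. It may depend on $\zeta,v,w$, but not on
$j$. By sub-Gaussianity, in both versions $A,B$ and their first two derivatives at
$y_j(\zeta)$ are bounded on $\Omega$ by such a function. Moreover,
\[
|\partial_wy_j|\le\Xi,\qquad|\tilde S_{vj}|\le\Xi+|g_{vj}|\le\Xi\sqrt m,
\qquad E(N_j|Z)\le\Xi/m .
\]
At most one $N_j$ is nonzero, so $E|\sum c_jN_j|^2\le E\,\Xi m^{-1}\sum|c_j|^2$ for
functions $c_j$ of $Z$. The sums containing $Y_j$ are bounded by the Cauchy--Schwarz
inequality. Thus, on the domain and for derivatives in unit directions,
\begin{equation}\label{mom}
E|\langle v,\partial^i\psi(\zeta)\rangle|^2\le C,\qquad i=0,1,2 .
\end{equation}

\medskip\noindent\emph{Step 4. Expansion at $\zeta_0$.}
Write $\alpha_j=\alpha(t_{j-1},U)$ and $1_j=1(t_{j-1}<X\le t_j)$. Then
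\begin{align}
N_j-Y_j\gamma_j\alpha_j&=M_j+O(\Xi)(m^{-1}+1_j)/m,\label{cell}\\
\rho_j(\zeta_0)&=\beta_jM_j+O(\Xi)(\delta_n+1_j)/m,\label{res}
\end{align}
where $\beta_j=B(y_j(\zeta_0))/B(y_j(0))=1+o(1)\Xi$ is a function of $Z$. Identify a
real $g_v$ with the step function equal to $g_{vj}$ on the $j$th cell and to zero after
$t_k$. On the $j$th cell, $\tilde S_{vj}-S_v=o(1)\Xi$. Hence
\begin{equation}\label{lin}
|F(\zeta_0)|=O(m^{-1/2}),\qquad
E\Big|\langle v,\psi(\zeta_0)\rangle-\int_0^\tau S_v\,dM\Big|^2=o(1).
\end{equation}

On $\cK$, the function $A-B\alpha$ tends to zero and has bounded second derivatives. Its
gradient is therefore $o(1)$ on $\cK$, and $o(1)\Xi$ at $y_j(\zeta_0)$. With the
functions on the right evaluated at $y_j(\zeta_0)$, this gives
\begin{align*}
B(y_j(0))\,\partial_w\rho_j(\zeta_0)={}&(\partial_wB)(N_j-Y_j\gamma_j\alpha_j)
-B\alpha_jY_j\{\gamma_j\partial_w\ell+g_{wj}/m\}\\
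&+o(1)\Xi(1+|g_{wj}|)/m .
\end{align*}
By \eqref{cell}, the first term contributes $O(m^{-1/2})$ to
$\langle v,F'(\zeta_0)w\rangle$. The expression in braces is
$(\tilde S_{wj}+o(1)\Xi)/m$. Consequently, in operator norm,
\begin{equation}\label{jac}
F'(\zeta_0)=-J+o(1),\qquad
\langle v,Jw\rangle=E\,\frac1m\sum_jY_j\alpha(y_j(0))\tilde S_{vj}\tilde S_{wj}.
\end{equation}
On the $j$th cell, $0\le Y_j-Y\le1_j$. The first inequality and Lemma \ref{info}(ii)
give $\langle v,Jv\rangle\ge\|S_v\|_\tau^2-o(1)\ge c$ for real $v$. The second gives
\begin{equation}\label{bdd}
\langle v,Jw\rangle=(S_v,S_w)_\tau+o(1)\qquad\text{if }\max_j|g_{vj}|\le C .
\end{equation}
Let $\tilde J$ be the empirical version of $J$ from a fresh block. For $v=w$, the
variable averaged in \eqref{jac} lies between $0$ and $C(1+|Zb_v|^2)$. Bernstein's
inequality on a $\frac14$-net of the sphere gives
$\|\tilde J-J\|=O_P(\sqrt{p/n_1})$.

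\medskip\noindent\emph{Step 5. A better starting value.}
Use the real version. By \eqref{mom}, \eqref{lin} and \eqref{jac}, the map
$\zeta\mapsto\zeta+\tilde J^{-1}F(\zeta)$ is a $\frac14$-contraction on a fixed small
ball about $\zeta_0$, and it moves $\zeta_0$ by $O(m^{-1/2})$. Let
$i_0=\lceil\log_4(1/r_n)\rceil$. Starting at $0$, make one iteration for each
$i=i_0,\dots,0$, with $F$ replaced by an average of $\psi$ over
$\lfloor2^{-i-1}n_1\rfloor$ fresh observations. The sampling error at step $i$ has mean
norm at most $C(2^ip/n_1)^{1/2}$. These bounds sum to $o(1)$, so the iterates stay in
the ball with probability tending to one. The last iterate $\tilde\zeta$ satisfies
\[
|\tilde\zeta-\zeta_0|\le4^{-i_0}|\zeta_0|+O(m^{-1/2})
+O_P\Big(\sum_i4^{-i}(2^ip/n_1)^{1/2}\Big)=o_P(r_n).
\]
In particular, we have estimated $\theta$ with error $o_P(r_n)$. Repeat Steps 1--5 with
this estimate as $\tilde\theta$. The entire version is now available, and we use it for
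the rest of the proof.

\medskip\noindent\emph{Step 6. The discretization bias.}
Let $\zeta_1$ be obtained from $\zeta_0$ by adding to each $g_j$ the number
\[
\Delta_j=\frac{mE\rho_j(\zeta_0)}{EV_j},\qquad
V_j=\frac{A(y_j(\zeta_0))Y_j}{B(y_j(0))}.
\]
Here $EV_j=EY_j\alpha_j+o(1)\ge c$. By \eqref{res},
$|\Delta_j|\le C\delta_n+E\,\Xi1_j$. Thus $m^{-1}\sum|\Delta_j|=O(\delta_n)$ and
$|\zeta_1-\zeta_0|=O(m^{-1/2})$. In particular,
$y_j(\zeta_1)-y_j(\zeta_0)=O(\delta_n)$, so
\[
\rho_j(\zeta_1)=\rho_j(\zeta_0)-V_j\Delta_j/m+O(\delta_n\Xi)(N_j+1/m).
\]
It follows that $|E\rho_j(\zeta_1)|\le C\delta_n/m$ and
$\sum_j|E(\rho_j(\zeta_1)|Z)|\le\delta_n\Xi$. Apply the first bound to the part $g_{vj}$
of $\tilde S_{vj}$, and the second to the remaining part. We obtain
\begin{equation}\label{bias}
|F(\zeta_1)|=O(\delta_n)=o(n^{-1/2}).
\end{equation}

\medskip\noindent\emph{Step 7. The estimator.}
Apply Lemma \ref{aux} to $-\tilde J^{-1}\psi(\tilde\zeta+\cdot)$ and the remaining
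$n-O(n_1)$ observations, with $r$ a small multiple of $r_n$. Its assumptions follow from
\eqref{mom}, \eqref{lin}, \eqref{jac} and Step 5. Let $\hat\theta$ be $\tilde\theta$ plus
the $b$-component of $\tilde\zeta+\hat\zeta$. By \eqref{bias}, the zero
$\zeta_2=\tilde\zeta+\zeta_*$ of $F$ is within $o(n^{-1/2})$ of $\zeta_1$, whose
$b$-component is $\theta-\tilde\theta$. Hence $a^T\hat\theta$ is asymptotically linear
about $a^T\theta$, with the centered influence function
\[
-\langle(a,0),F'(\zeta_2)^{-1}\psi(\zeta_2)\rangle .
\]
To identify it, let $b=I_\circ^{-1}a$ and $v^*=(b,g_b)$. Then
$(S_{v^*},S_w)_\tau=a^Tb_w$ for all $w$. By Lemma \ref{info}(ii), $v^*$ is within
$o(1)$ of a vector $\bar v$ whose $g$-component is a bounded step function on the grid.
Now \eqref{bdd} gives $J\bar v=(a,0)+o(1)$. By \eqref{mom}, \eqref{lin} and
\eqref{jac}, the influence function is within $o(1)$ in $L_2$ of
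\[
\int_0^\tau S_{v^*}\,dM=a^TI_\circ^{-1}\ell^*_\circ .
\]
This variable has bounded fourth moment, and its variance is bounded away from zero. So
the central limit theorem applies uniformly. The same relation for $J\bar v$ shows that
the upper left $d\times d$ block $\hat\Sigma$ of $\tilde J^{-1}$ is
$I_\circ^{-1}+o_P(1)$.

Finally, by \eqref{pyth} and Lemma \ref{info}, replacing $I_\circ^{-1}\ell_\circ^*$ by
$I^{-1}\ell^*$ causes a mean squared error of at most $C/\log(1/\eps)$ in each
direction, with $C$ independent of $\eps$. The same bound holds for
$I_\circ^{-1}-I^{-1}$. All estimates are uniform in $P$ and $a$. We may therefore let
$\eps=\eps_n\to0$ sufficiently slowly, which proves the proposition. \qed

\subsection{Verification of the conditions}

We now prove Lemma \ref{verify}.

\medskip\noindent\emph{Condition \ref{approx}.}
(a) Extend $\alpha$ by reflection and cut it off in $x$ outside a neighborhood of
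$[0,\bar x]$. Take a kernel that is a polynomial times a Gaussian density, with integral
one and vanishing moments of orders $1,\dots,s-1$. Let $A$ be the convolution with this
kernel at bandwidth $r_n$, and let $B=1$. The error is at most $Cr_n^se^{C|u|}$. Part
(ii) follows by putting the derivatives on $\alpha$ and the imaginary shift on the
kernel. Choose $r_n$ with $d+\sqrt n=o(nr_n^2)$ and $r_n^2=o(n^{-1/s})$.

(b) Expand $\alpha$ in Chebyshev polynomials on a slightly larger box. This gives
$\alpha=\sum P_k$, where $\deg P_k\le k$ and $|P_k|\le Ce^{-ck}$ on a complex
$\eta$-neighborhood of $\cK$. Hence
$|P_k(y+w)|\le Ce^{-ck}\max(1,|w|/\eta)^k$. Take $B=1$, $A=\sum_{k\le C\log n}P_k$,
$r_n^{-2}=\log n$ and $\delta_n=1/n$. Part (ii) follows from Cauchy's estimate. Part
(iii) follows from the geometric decay if $|u|\le\eta$, and from (ii), after increasing
$C$, if $|u|>\eta$.

(c) Write $\alpha_0=A_0/B_0$, with real entire functions of finite order and $B_0>0$ on
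$[0,\infty)$. Their $j$th Taylor coefficients are $O(j^{-cj})$. Truncate both series at
degree $k$, and use them in $A=e^uA_0(xe^u)$ and $B=B_0(xe^u)$. At $y+w$, the logarithms
of the moduli of $A,B$ and their first two derivatives are at most
\[
\min\{Ce^{C|w|},Ck(1+|w|)\}\le C+C|w|^2k/\log k .
\]
For $|u|\le c\log k$, the error in (iii) is at most $e^{-ck\log k}$. For larger $|u|$,
the last display gives (iii) with $\delta_n=e^{-ck\log k}$ and $r_n^{-2}=k/\log k$.
Choose $k\log k$ to be a large multiple of $\log n$. Then
$r_n^{-2}\asymp\log n/(\log\log n)^2$.

(d) Take $r_n=1$. For type I use $A=e^uA_0(xe^u)$ and $B=B_0(xe^u)$. In the other case
use $A=\alpha$ and $B=1$.

\medskip\noindent\emph{Condition \ref{class}(ii).}
By \eqref{design} and the Cauchy--Schwarz inequality,
$s[(Zb+b_0)^2](x)\ge c(|b|^2+b_0^2)$ for $x\le1/K$. Let $t\le1/K$ and $|b|=1$. It is
enough to consider $g$ with $\|S_{b,g}\|_t\le\|S_{b,0}\|_t\le C\sqrt t$. Lemma
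\ref{hardy} then gives $|\phi|\le Ct$ on $[0,t]$. Since $\dot\ell=1+x\ell'$,
\[
\|S_{b,g}\|_t\ge\|Zb+g\|_t-Ct^{3/2}\ge c\sqrt t-Ct^{3/2}.
\]
A small fixed $t$ gives $I\ge I_t\ge c$.

\medskip\noindent\emph{Condition \ref{class}(iii).}
At early times every scale model is close to proportional hazards, so we use a pairwise
partial likelihood. Put $\eta=(d/n_1)^{1/4}$. In one half of the block, let $t$ be the
time by which a fraction $\eta$ has been observed to fail. Then $t\asymp\eta$ with
probability tending to one. Divide the other half into pairs and put $D=Z_2-Z_1$. Let
$\tilde\theta$ minimize, over $|\vartheta|\le K$, the average of
\[
\delta_1\,1(X_1\le t\wedge X_2)\log(1+e^{D\vartheta}).
\]
By symmetrization and contraction, the average is uniformly within $O_P(\eta^2)$ of its
mean. Since $\alpha(x,u)=\alpha_0(0)e^u+O(xe^{C|u|})$, the mean equals $O(t^2)$ plus
\[
\frac{\alpha_0(0)}2\int_0^tEY_1(x)Y_2(x)
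\{e^{U_1}\log(1+e^{D\vartheta})+e^{U_2}\log(1+e^{-D\vartheta})\}\,dx .
\]
This function is stationary at $\theta$. Its second derivative in a unit direction $b$
is at least
\[
ct\,EY_1(1/K)Y_2(1/K)(Db)^2e^{U_1-|D\vartheta|}\ge ct,
\]
by \eqref{design} and the Cauchy--Schwarz inequality. Hence
$|\tilde\theta-\theta|^2=O_P(\eta)$. \qed

\section{Proof of Proposition \ref{main}}

The existence statements follow from Proposition \ref{upper} and Lemma \ref{verify}. It
remains to prove the lower bounds. Additional coordinates of $Z$ can always be taken
independent standard normal with zero coefficients, so we assume $d\le n$.

\subsection{Reduction to measurement error}

Put $\lambda(z)=e^z\alpha_0(e^z)$ and $R=C_0n/d$, where $C_0\ge1$ is a large constant
depending on the core. Let $L=L_n\ge1$, and suppose that
\begin{equation}\label{RL}
RL^2=o(\log n).
\end{equation}
In particular, $d\ge n/\log n$ for large $n$.

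For a unit vector $v\in\R^{d-1}$, let $W$ be standard normal, conditioned on
$U=R^{-1/2}v^TW\in[-L,1]$. Denote the density of $U$ by $\gamma$. Let $Z=(\xi,W^T)$,
where $\xi$ is an independent fair Bernoulli variable. We use the time scale
$t=\log x$.

Under the \emph{null} distribution, $\theta=(0,R^{-1/2}v)$, and $T'$ is the minimum of
$1$ and an independent standard exponential variable. Given $U=u$, the probability of
being at risk at time $t\le0$ is
\[
y(t,u)=\exp\{-\Lambda(e^t,u)-e^t\}\asymp1 .
\]
Failures have density $y\lambda(t+u)$, censored times have density $ye^t$, and the
remaining mass is at $t=0$.

Fix $\beta_0>0$, and put $\beta=\beta_0/\sqrt n$ and $H=n^{1/20}$. Let $\dot y(t,u)$ be
$C^1$ in $t$, vanish for $t$ outside a compact subset of $(-\infty,0)$, and satisfy
\begin{equation}\label{size}
|\dot y|+|\partial_t\dot y|\le He^t .
\end{equation}
Under the \emph{alternative}, $\theta_1=\beta$, and subjects with $\xi=1$ have censoring
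hazard
\[
-\partial_t\log(y+\beta\dot y)-\lambda(t+u+\beta)=e^t(1+O(\beta H))>0,\qquad t<0 .
\]
Their probability of being at risk is then $y+\beta\dot y$. For large $n$ both
distributions belong to $\cP_d(K)$, with $K$ depending only on the core.

Let $O=(\xi,X,\delta)$. Let $f$ be the null density of $(O,W)$ with respect to the
distribution $Q$ under which $W$ is standard normal and $O$ is independent of $W$, with
its null distribution at $u=0$. Let $\dot f$ be the signed density with respect to $Q$
that vanishes for $\xi=0$ and at the atom, and whose conditional failure and censoring
densities for $\xi=1$ are
\begin{equation}\label{fdot}
\dot f_1=y\lambda'(t+u)+\dot y\lambda(t+u),\qquad
\dot f_0=-\partial_t\dot y-\dot f_1 .
\end{equation}
Then $f\le C$, $|\dot f|\le CHf$ and $\int\dot f\,dQ=0$. The alternative has density
$f+\beta\dot f+O(\beta^2H)f$. Since $n(\beta^2H)^2\to0$, Hellinger's bound allows us to
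replace it by $f_\beta$, where $f_s=f+s\dot f$.

Let $\tilde U=v^TW+G$, with $G$ an independent standard normal variable. Define
\[
\cI_s(\dot f)=E_s\{E_s(\dot f/f_s\mid O,\tilde U)\}^2 .
\]
This is the information for $s$ when the index is measured with error. It does not
depend on $v$.

\begin{lem}\label{mix}
Let $v$ be uniform on the sphere. The total variation distance between the resulting
mixtures of $f_0^{\otimes n}$ and $f_\beta^{\otimes n}$ is at most
$2\beta_0\sup_{0\le s\le\beta}\cI_s(\dot f)^{1/2}+o(1)$.
\end{lem}

\begin{proof}
Fix $s$ and put $h=\dot f/f_s$. For a test $\Phi$, the derivative of its mean under the
mixture is $E\Phi\sum_ih_i$. Given $v$, draw $2n$ observations, indexed by $(i,\pm)$,
and call this sample $\mathcal D$. For $\sigma\in\{\pm1\}^n$, let $\Phi_\sigma$ be the
test applied to the observations $(i,\sigma_i)$. Let $\hat\Phi_i$ be the average of
$\sigma_i\Phi_\sigma$ over $\sigma$. Bessel's inequality gives $\sum\hat\Phi_i^2\le1$.
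Since $E(h|v)=0$, we also have $E\hat\Phi_ih_{i,+}=\frac12E\Phi h_i$. Therefore
\begin{equation}\label{bessel}
\Big|E\Phi\sum_ih_i\Big|\le2\sqrt n\,\|E(h_{1,+}|\mathcal D)\|_2 .
\end{equation}
Let $\pi$ be the posterior of $v$ given the other $2n-1$ observations. Let $\bar g$ and
$\bar f$ be the $\pi$-averages of $\dot f$ and $f_s$. The squared norm in \eqref{bessel}
equals $E\int\bar g^2/\bar f\,dQ$.

Let $\Pi$ project onto the first $\lceil\sqrt d\rceil$ eigenvectors of
$\int vv^Td\pi$, and put $v_\perp=v-\Pi v$. This matrix has trace one, so
\begin{equation}\label{overlap}
\iint(v_\perp^Tv'_\perp)^2\,d\pi\,d\pi\le d^{-1/2}.
\end{equation}
Call $v$ bad if $|\Pi v|^2>1/2$. If the data were drawn from $Q$, independently of $v$,
this event would have probability at most $e^{-cd}$, by concentration on the sphere. We
have $\int(f_s-1)^2dQ\le C(R^{-1}+\beta^2H^2)$. By the Cauchy--Schwarz inequality, the
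actual probability is at most
\[
\exp(Cn/R+C\beta_0^2H^2-cd/2).
\]
For large $C_0$ this is exponentially small in $d$. It is also the expected posterior
mass of the bad vectors.

Let $\tilde g,\tilde f$ be the conditional expectations of $\bar g,\bar f$ under $Q$
given $(O,\Pi W)$. Gebelein's inequality \cite{Ge} states that functions of two jointly
normal variables with correlation $\varrho$ have correlation at most $|\varrho|$. If
$v,v'$ are not bad, the conditional correlation of $v^TW$ and $v'^TW$ is at most
$2|v_\perp^Tv'_\perp|$ in absolute value. So \eqref{overlap} gives
\[
E\int(\bar g-\tilde g)^2dQ\le CH^2d^{-1/4},\qquad
E\int(\bar f-\tilde f)^2dQ\le Cd^{-1/4}.
\]
On the cone $|g|\le CHf$, the partial derivatives of $g^2/f$ are $O(H)$ and $O(H^2)$.
Replacing $\bar g,\bar f$ by $\tilde g,\tilde f$ thus changes the expected integral by
$O(H^2d^{-1/8})=o(1)$. By convexity of $g^2/f$,
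\[
\int\frac{\tilde g^2}{\tilde f}\,dQ\le
\int E_{s,v}\{E_{s,v}(h\mid O,\Pi W)\}^2\,\pi(dv).
\]
For fixed $v$ and $\Pi$, observing $\Pi W$ amounts to observing $v^TW$ with independent
normal error of variance $|\Pi v|^{-2}-1$. This variance is at least one unless $v$ is
bad. The integrand is then at most $\cI_s(\dot f)$, and it is always at most $CH^2$.
Integrate \eqref{bessel} over $s\in[0,\beta]$.
\end{proof}

\subsection{Choice of the censoring distribution}

Let $\cE_R$ be the set of entire functions, real on $\R$, that are bounded by
$e^{R|z|^2}$. It is convex, and compact by Montel's theorem. Call a sequence
\emph{negligible} if it is $o(e^{-CRL^2})$ for every $C$. By \eqref{RL}, negative powers
of $n$ are negligible.

\begin{con}\label{rigid}
Let $c,C>0$, $t_n\in[-C,0]$ and $A_n,B_n\in\cE_R$. If $|B_n\lambda-A_n|\le n^{-c}$ on
$t_n+[-2L/3,-L/3]$, then $\max_{[-CL,CL]}|B_n|$ is negligible.
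\end{con}

\begin{lem}\label{fail}
Under \eqref{RL} and Condition \ref{rigid}, $\sqrt n$-estimation fails.
\end{lem}

\begin{proof}
Fix a large $\bar t$, on which constants may depend. For an integrable function $k$ of
compact support, put
\[
[k]=\max_{B\in\cE_R}\int Bk,\qquad
|k|_R^2=\sum_{j\ge0}\frac{R^j}{j!}\Big(\int u^jk(u)\,du\Big)^2 .
\]
We first relate these seminorms to $\cI_s$. Let $p(w|u)$ be the density of
$\mathcal N(\sqrt Ru,1)$. Symmetry and Jensen's inequality give
$\int_{-1}^1p(w|u)\gamma(u)du\ge cp(w|0)$. Also,
$\int p(w|u)p(w|u')/p(w|0)\,dw=e^{Ruu'}$. For $-\bar t-1\le t<0$ and $|u|\le1$, the
failure and censoring densities are bounded below. Hence any perturbation $g$, with
conditional densities $g_1,g_0$ supported in this time range, satisfies
\begin{equation}\label{fock}
\cI_s(g)^{1/2}\le C\sup_t\big(|\gamma g_1(t,\cdot)|_R+|\gamma g_0(t,\cdot)|_R\big).
\end{equation}
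By duality in $\ell_2$, $|k|_R=\int Bk$ for some $B\in\cE_{R/2}$. Bounded translates of
$B$ and $B'$ lie in $e^{CR}\cE_R$. Therefore, for $|t|\le\bar t+1$,
\begin{equation}\label{shift}
|k(t+\cdot)|_R+|k'(t+\cdot)|_R\le e^{CR}[k],
\end{equation}
where the second term is included when $k$ is $C^1$. If $k$ is supported in $[-CL,CL]$,
then also $|k|_R\le e^{CRL^2}\|k\|_1$.

For $t\in[-\bar t,0]$, let $e_t(z)=y(t,z-t)\lambda'(z)\gamma(z-t)$, so that
$\|e_t\|_1\le C$. Put $D=n^{1/40}$. Let $k$ range over the $C^1$ functions supported in
$t+[-3L/4,-L/4]$ with $\|k\|_\infty+\|k'\|_\infty\le D$. By the minimax theorem,
\[
\omega_t:=\inf_k\{[k]+[k\lambda+e_t]\}
=\max_{A,B\in\cE_R}\Big\{\int Be_t-\sup_k\int k(A-B\lambda)\Big\}.
\]
Since $\omega_t\ge0$, a maximizing pair satisfies
$\sup_k\int k(A-B\lambda)\le e^{CRL^2}$. On the interval in question, the derivative of
$A-B\lambda$ is also at most $e^{CRL^2}$. Testing with bumps of width $D^{-1/3}$ gives
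$|A-B\lambda|\le e^{CRL^2}D^{-1/3}$ on $t+[-2L/3,-L/3]$. Since $\omega_t\le\int Be_t$,
Condition \ref{rigid} shows that $\omega=\sup_t\omega_t$ is negligible. So is
$\Delta=(\omega+1/D)^{1/2}$.

Take smooth functions $\chi_l\ge0$, supported within distance $\Delta$ of points
$t_l\in[-\bar t,-1/\bar t]$, with $\sum|\chi_l'|\le C/\Delta$. Choose them so that
$\chi=\sum\chi_l$ is at most one, and equals one on $[-\bar t,-1/\bar t]$. For each $l$,
choose an admissible $k_l$ with $[k_l]+[k_l\lambda+e_{t_l}]\le\Delta^2$. Set
\[
\dot y(t,u)=\gamma(u)^{-1}\sum_l\chi_l(t)k_l(t+u).
\]
Then $|\dot y|+|\partial_t\dot y|\le e^{CRL^2}D^{3/2}$, which implies \eqref{size} for
large $n$.

Split the perturbation \eqref{fdot} into two parts. The first has failure density
$(1-\chi)y\lambda'$ and censoring density $-(1-\chi)y\lambda'$. Its score is bounded, and
vanishes outside an event of probability $O(1/\bar t)$. So its information is at most
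$C_1/\bar t$, where $C_1$ depends only on the core. The second part is
$g_1=\chi y\lambda'+\dot y\lambda$, $g_0=-\partial_t\dot y-g_1$. We have
\begin{align*}
\gamma g_1(t,\cdot)&=\sum_l\chi_l(t)\{(k_l\lambda+e_{t_l})+(e_t-e_{t_l})\}(t+\cdot),\\
\gamma\,\partial_t\dot y(t,\cdot)&=\sum_l\{\chi_l'(t)k_l+\chi_l(t)k_l'\}(t+\cdot).
\end{align*}
The total variation of $\gamma$ is $O(\sqrt R)$, so
$\|e_t-e_{t_l}\|_1\le C\sqrt R\Delta$ when $\chi_l(t)\ne0$. By \eqref{fock} and
\eqref{shift}, $\cI_s(g)^{1/2}\le e^{CRL^2}\Delta\to0$.

Since $\cI_s^{1/2}$ is a seminorm, Lemma \ref{mix} bounds the distance between the two
mixtures by $2\beta_0(C_1/\bar t)^{1/2}+o(1)$. This is arbitrarily small for large
$\bar t$. The values of $\theta_1$ differ by $\beta_0/\sqrt n$, and $\beta_0$ is
arbitrary. Le Cam's two-point inequality completes the proof.
\end{proof}

\subsection{Verification of Condition \ref{rigid}}

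We use the two-constants theorem \cite{Ra}. If a holomorphic function is bounded by
$M_1$ in a domain, and by $M_0\le M_1$ on a segment or disc in it, then it is bounded at
$z$ by $M_0^{\omega}M_1^{1-\omega}$, where $\omega$ is the harmonic measure of that set
at $z$. We drop the subscript of $A_n$ and $B_n$.

\medskip\noindent\emph{Cores not of type I.}
Take $L=1$ and $d=\lceil\kappa n\rceil$, with $0<\kappa\le1$ fixed. Then $R$ is bounded.
If Condition \ref{rigid} fails, Montel's theorem gives entire functions $A$ and
$B\not\equiv0$, of growth $e^{C|z|^2}$, with $A=B\lambda$ on an interval. By analyticity
this holds on $\R$, and also on a left half-plane, where $\lambda(z)=e^z\alpha_0(e^z)$.
So $A/B$ has period $2\pi i$, and $\alpha_0$ is meromorphic in $\C$.

For large $\varrho$, each pole of $\alpha_0$ in $|x|\le e^\varrho$ produces at least
$\varrho/\pi-1$ zeros of $B$ in $|z|\le2\varrho$. By Jensen's formula, $B$ has
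$O(\varrho^2)$ zeros there. Thus $\alpha_0$ has $O(\log r)$ poles $x_j$ in $|x|\le r$,
counted with multiplicity. The product $B_0(x)=\prod(1-x/x_j)$ therefore has growth
$\exp O(\log^2|x|)$, and it is positive on $[0,\infty)$. The function
$A_0=\alpha_0B_0$ is entire, and
\[
A_0(e^z)=e^{-z}A(z)B_0(e^z)/B(z).
\]
An entire quotient of entire functions of growth $e^{O(|z|^2)}$ has the same growth, by
the first fundamental theorem of Nevanlinna theory \cite[Chapter 1]{Ha}. So $\alpha_0$
is of type I, a contradiction.

Lemma \ref{fail} now applies for every $\kappa$. Letting $\kappa=\kappa_n\to0$
sufficiently slowly proves Proposition \ref{main}(ii).

\medskip\noindent\emph{Cores of type III.}
Take $L=1$. Then \eqref{RL} is the assumption $d/d_n^*\to\infty$. Continue $B\lambda-A$
through a fixed chain of discs, first along the real axis and then along a closed path
that changes $\lambda$ into another branch $\lambda^*$. On these discs the function is
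bounded by $e^{CR}=n^{o(1)}$. Repeated use of the two-constants theorem gives
\[
|B\lambda-A|+|B\lambda^*-A|\le n^{-c}
\]
on a fixed disc where $|\lambda-\lambda^*|\ge c$. Hence $|B|\le Cn^{-c}$ on this disc.
With a smaller $c$, the same holds on any fixed bounded set.

\medskip\noindent\emph{Cores of type II.}
Take $L=\log\log n$. Again \eqref{RL} is the assumption $d/d_n^*\to\infty$. Suppose that
Condition \ref{rigid} fails. Along a subsequence, $|B|\ge e^{-CRL^2}$ at some point of
$[-CL,CL]$. Put
\[
F_1=Ae^{2Rz^2},\qquad F_2=Be^{z+2Rz^2},\qquad
F=F_2-B_0(e^z)F_1=e^{2Rz^2}B_0(e^z)(B\lambda-A).
\]
Then $|F_j(s+iy)|\le\exp(3Rs^2+|s|-Ry^2)$. Let $\mu(s)$ and $\mu_F(s)$ be the logarithms
of the maxima of $\max(|F_1|,|F_2|)$ and of $|F|$ on the line $\operatorname{Re}z=s$.
Both are convex, by the three lines theorem. The upper bound on $\mu$, together with the
lower bound at one point, shows that on any range $|s|\le CL$ we have $\mu=O(RL^2)$, with
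Lipschitz constant $O(RL)$. Also,
\[
\mu_F(s)\le\mu(s)+C(1+e^{\nu s}).
\]

Let $s_0=t_n-L/2$, and fix a large $C'$. For $|y|\le C'L$, the two-constants theorem in a
left half-disc of radius $O(L)$ gives $|F(s_0+iy)|\le n^{-c}$. For $|y|>C'L$, we have
$\log|F(s_0+iy)|\le(C-C'^2)RL^2$. Since $C'$ is arbitrary,
$\mu_F(s_0)\le-\kappa_n^2RL^2$ for some $\kappa_n\to\infty$, and we may assume
$\kappa_n\le L$.

Define $s_1$ by $e^{\nu s_1}=\kappa_nRL$. By \eqref{RL}, $0\le s_1\le CL$. For
$|s-s_1|\le20$, use convexity of $\mu_F$ between $s_0$ and $s+1$. The weight on $s_0$ is
of order $1/L$, so
\[
\mu_F(s)\le\mu(s_1)+CRL+C\kappa_nRL-c\kappa_n^2RL\le\mu(s_1)-\kappa_nRL .
\]
Let $z_0$ be a point at which $\mu(s_1)$ is attained, and divide $F_1,F_2,F$ by
$e^{\mu(s_1)}$. On the disc $|z-z_0|\le20$, we now have $|F_j|\le e^{CRL}$ and
$|F|\le e^{-\kappa_nRL}$, while $\max_j|F_j(z_0)|=1$.

The disc $|z-z_0|\le5$ contains a disc of fixed radius on which
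$|B_0(e^z)|\ge e^{c\kappa_nRL}$. There $|F_1|\le e^{-c\kappa_nRL}$. By the two-constants
theorem this holds, with a smaller $c$, for all $|z-z_0|\le5$. The same disc contains a
disc of fixed radius on which $B_0(e^z)$ is bounded. There $|F_2|\le e^{-c\kappa_nRL}$,
and again the bound extends to $z_0$. This contradicts $\max_j|F_j(z_0)|=1$, and
completes the proof of Proposition \ref{main}(iii).

\subsection{Necessity of $d=o(n)$}

Suppose that, along a subsequence, $d>k=\lfloor\kappa n\rfloor$ for some $0<\kappa<1$.
Take standard normal covariates and no censoring. Then $\log T$ follows a location
regression model whose error has Fisher information $J=E\dot\ell(T,U)^2\in(0,\infty)$.
If $b\perp\theta$, then $Zb$ is centered and independent of $(T,U)$. Hence $Ib=Jb$.

Use independent priors with density $\cos^2(\pi x/2)$ on $[-1,1]$, rescaled by
$\beta_0/\sqrt n$ for $\theta_1$ and by $k^{-1/2}$ for $\theta_2,\dots,\theta_{k+1}$. Set
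the other coordinates to zero. The resulting distributions lie in $\cP_d(K)$ for large
$K$. With prior probability tending to one, $|\theta|\ge c$, and so
$(I^{-1})_{11}=1/J+o(1)$. Suppose that $\hat\theta$ is efficient, and project
$\hat\theta_1$ onto $[-\beta_0,\beta_0]/\sqrt n$. By \eqref{eff} and boundedness of the
loss, its Bayes risk satisfies
\begin{equation}\label{bayes}
nE(\hat\theta_1-\theta_1)^2\le1/J+o(1).
\end{equation}

Let $z$ be the first column of the design matrix, and let $\mathbf W$ consist of the next
$k$ columns. Conditionally on the design, van Trees' inequality \cite{GL} in the
direction $(1,-b)$ bounds the mean squared error below by the reciprocal of
\[
J|z-\mathbf Wb|^2+\pi^2k|b|^2+\pi^2n/\beta_0^2 .
\]
For $b=t\mathbf W^Tz/n$, this expression has mean
\[
J\{n-2tk+t^2k(n+k+1)/n\}+\pi^2t^2k^2/n+\pi^2n/\beta_0^2 .
\]
For small $t>0$ and large $\beta_0$, the mean is at most $(1-c)Jn$. Jensen's inequality
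now contradicts \eqref{bayes}. This proves Proposition \ref{main}(i). \qed

\end{document}
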